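\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Deciding rational points on varieties\\ with a large local system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Hilbert's 10th problem has a positive solution, over every number field, for projective varieties carrying a large local system. This includes all varieties that are finite over an abelian variety. The rational points form a computable finite union of images of Mordell--Weil groups, and no such variety can be used to define $\Z$ in $\Q$. On the other hand, the problem over $\Q$ is undecidable for smooth projective varieties of general type whose Albanese map is finite away from one point. The positive results rest on two theorems announced in 2026: an explicit form of Vojta's inequality and the finiteness of Tate--Shafarevich groups.
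\end{abstract}

\section{A large local system makes rational points decidable}

After defining $\Z$ in $\Q$ by a universal formula, Koenigsmann argued in the last section of [K] that there should be no existential one. His reason was a strong Bombieri--Lang conjecture, by which rational points ought to come from abelian varieties. In 2026 the question was settled the other way: Hilbert's 10th problem over $\Q$ is undecidable ([O1]), and $\Z$ is diophantine in $\Q$ ([BB], [ZQ]; see also [KPV], [PN]). It is now natural to ask for which varieties an algorithm does exist, and for which the picture in [K] is correct.

Let $X$ be a complex projective variety, not necessarily smooth or irreducible. A representation $\rho:\pi_1(X(\C))\to{\rm GL}_n(\C)$ is a {\bf large local system} if, for every irreducible closed $Y\subseteq X$ of positive dimension, the fundamental group of the normalization of $Y$ has infinite image under $\rho$. A large local system exists whenever $X$ has a finite morphism to an abelian variety, to a product of curves of positive genus, or to a compact quotient of a bounded symmetric domain by a torsion-free lattice.

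We use the following two results. Both are recent announcements, and we have not checked their proofs.
\begin{description}
\item[(V)] {\em Explicit Vojta inequality over $\Q$} (stated, with its constants and its source, in [PN], Theorem 3.2; we take the boundary divisor to be empty). Let $Z$ be a smooth projective integral variety over $\Q$, with canonical divisor $K_Z$, a big divisor $I$, and explicit Weil heights for both. Then one can compute a proper closed subset $Z_0\subset Z$ and a number $c$ such that
$$h_{K_Z}(P)\le \tfrac14 h_I(P)+c\qquad\mbox{for all }P\in (Z\setminus Z_0)(\Q).$$
\item[(S)] {\em The Tate--Shafarevich group of an abelian variety over a number field is finite} ([O2]).
\end{description}

\begin{theorem}\label{main}
Given {\rm (V)} and {\rm (S)}, there is an algorithm with the following specification. Its input is a number field $k\subseteq\C$ and a projective variety $X$ over $k$ which admits a large local system. Its output is a finite list of abelian varieties $A_i$ over $k$, possibly of dimension $0$, with generators of the groups $A_i(k)$ and finite $k$-morphisms $\phi_i:A_i\to X$, such that
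$$X(k)=\bigcup_i\phi_i(A_i(k)).$$
\end{theorem}

The local system is not part of the input. The next two corollaries also depend on (V) and (S).

\begin{corollary}\label{decide}
For $X$ as in Theorem \ref{main}, one can decide whether $X(k)$ is finite, and whether a given constructible subset of $X$ has a $k$-point.
\end{corollary}

\begin{corollary}\label{notZ}
Let $U$ be a locally closed subvariety of such an $X$ over $\Q$, and let $f:U\to{\mathbb A}^1$ be a $\Q$-morphism. Then $f(U(\Q))$ has only finitely many isolated points in the real topology. In particular, it is not an infinite subset of $\Z$.
\end{corollary}

So the conclusion of [K], Corollary 23, holds for this class of varieties. Largeness in Theorem \ref{main} cannot be relaxed to largeness on a dense open set:

\begin{theorem}\label{sharp}
No algorithm decides whether $X(\Q)\neq\emptyset$ for the smooth projective geometrically integral varieties $X$ over $\Q$ which have ample canonical bundle and whose Albanese map has at most one infinite fibre.
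\end{theorem}

Theorem \ref{sharp} uses [O1], but neither (V) nor (S).

The closest earlier result is Faltings' theorem [F], which gives the description in Theorem \ref{main} for subvarieties of abelian varieties, without an algorithm. The use of the Chevalley--Weil theorem to carry non-density down an \'etale cover goes back to [CSS], and it underlies the notion of a weakly special variety ([HT], [Ca]).

The depth of the results above lies in the theorems quoted. Our contribution is the reduction to them and the construction for Theorem \ref{sharp}. This falls short of the main problems still open in the subject: we say nothing about the decidability of $\C(t)$ or of ${\mathbb F}_p((t))$, and we settle the case of surfaces over $\Q$ only in part (Corollary \ref{surfaces}).

\section{The proof of Theorem \ref{main}}

We shrink $X$ repeatedly without losing rational points, until only abelian varieties remain. We use freely the standard algorithms of algebraic geometry over number fields, such as those for components, images and resolution of singularities.

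Some of the objects we need are found by {\em search}. This means that they are known to exist, that they are given by finitely many polynomials over a number field, and that their defining properties can be confirmed by a finite computation. For example, one confirms that a smooth projective variety is of general type by exhibiting a generically finite pluricanonical map.

A smooth connected variety with a rational point is geometrically connected. Hence the $k$-points of an integral $k$-variety that is not geometrically integral lie in its singular locus. In every recursion on dimension below, we may therefore restrict attention to geometrically integral varieties.

\subsection*{{\em Step 1:} Two types of subvarieties}

\begin{definition}
Let $Y$ be an integral projective variety over $\overline\Q$, with smooth projective model $\widetilde Y$. We say that $Y$ is
\begin{itemize}
\item of {\bf type I} if some connected finite \'etale cover of $\widetilde Y$ has a dominant rational map to a variety of general type of positive dimension,
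\item of {\bf type II} if some connected finite \'etale cover of $\widetilde Y$ is birational to an abelian variety.
\end{itemize}
A projective variety $X$ over a number field is {\bf admissible} if every integral closed subvariety of $X_{\overline\Q}$ of positive dimension is of type I or II.
\end{definition}

The types do not depend on $\widetilde Y$, because the fundamental group is a birational invariant of smooth projective varieties. A rational curve is of neither type, so an admissible variety contains none.

\begin{proposition}\label{adm}
A projective variety over $k\subseteq\C$ with a large local system is admissible.
\end{proposition}
\noindent{\em Proof:}
A representation of the fundamental group of a smooth complex projective variety $T$ is {\em generically large} if it has infinite image on the normalization of every positive-dimensional irreducible subvariety through a very general point. We use Th\'eor\`eme 1 of [CCE] in the following case: if $T$ has a generically large linear representation, then a finite \'etale cover of $T$ is bimeromorphic to a smooth fibration in compact complex tori over a variety of general type. The base may be a point.

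Let $Y\subseteq X_{\overline\Q}$ be integral, closed and of positive dimension. A subvariety through a general point of $\widetilde Y_\C$ is birational to its image in $X_\C$. So the local system pulls back to a generically large one on $\widetilde Y_\C$. Let $Y'$ be the cover provided by [CCE]. Being finite \'etale, it is defined over $\overline\Q$.

If the base of the fibration is a point, the Albanese map of $Y'$ is birational, and $Y$ is of type II. Otherwise $Y'_\C$ dominates a smooth projective variety $Z$ of general type and positive dimension. Spread out $Z$, the dominant map, and a generically finite pluricanonical map of $Z$ over a finitely generated $\overline\Q$-algebra. Specializing at a general closed point shows that $Y$ is of type I.\qed
\medskip

From now on we use only that $X$ is admissible.

\subsection*{{\em Step 2:} Varieties of general type}

\begin{lemma}\label{BLQ}
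Let $Z$ be a geometrically integral projective variety over $\Q$, of general type and positive dimension. Then one can compute a proper closed subset containing $Z(\Q)$.
\end{lemma}
\noindent{\em Proof:}
After a resolution we may assume that $Z$ is smooth. By (V) with $I=K_Z$, the height $h_{K_Z}$ is at most $4c/3$ on $(Z\setminus Z_0)(\Q)$.

Find $m\geq 1$ and sections $s_0,s_1$ of $mK_Z$ such that $u=s_1/s_0$ is not constant. Away from the zeros of $s_0s_1$ we have
$$h(u(P))\le m\,h_{K_Z}(P)+c'$$
with a computable $c'$, since the local heights of an effective divisor have explicit lower bounds, almost all of them zero. So, outside a computable proper closed subset, $u$ maps $Z(\Q)$ into a computable finite set. Add the closures of the corresponding fibres of $u$ to that subset.\qed
\medskip

We pass to number fields by restriction of scalars, which requires the following fact.

\begin{lemma}\label{prod}
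Let $Z_1,\ldots,Z_d$ be varieties of general type over an algebraically closed field of characteristic $0$. An integral closed subvariety $W\subseteq Z_1\times\cdots\times Z_d$ which dominates every factor is of general type.
\end{lemma}
\noindent{\em Proof:}
By induction on $d$, the image $W'$ of $W$ in the first $d-1$ factors is of general type. Pass to smooth models and take the Stein factorization of $W\to W'$. Its base is generically finite over $W'$, so it is of general type.

The general fibres are birational to subvarieties of $Z_d$, and these sweep out a dense subset of $Z_d$. So they are points or of general type. Kodaira dimension is additive for fibrations over a base of general type ([Vi]), and the lemma follows.\qed

\begin{proposition}\label{BL}
Lemma \ref{BLQ} holds over every number field $M$, uniformly in $M$.
\end{proposition}
\noindent{\em Proof:}
Let $R=\Res_{M/\Q}Z$, and let ${\rm pr}:R_M\to Z$ be the canonical map, which identifies $R(\Q)$ with $Z(M)$. For each closed $W\subseteq R$ we compute a proper closed subset of $Z$ containing ${\rm pr}(W(\Q))$, by recursion on $\dim W$. We may assume that $W$ is geometrically integral.

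If ${\rm pr}(W_M)\neq Z$, take this image. Otherwise, since $W$ is defined over $\Q$, it dominates every factor of
$$R_{\overline\Q}=\prod_{\sigma:M\to\overline\Q}Z^\sigma .$$
By Lemma \ref{prod} it is of general type. Lemma \ref{BLQ} then replaces $W$ by a closed subset of smaller dimension with the same rational points.

The case $W=R$ is the assertion.\qed

\subsection*{{\em Step 3:} Passing through \'etale covers}

\begin{lemma}\label{step}
Let $Y$ be a geometrically integral projective variety of positive dimension over a number field $k$.
\begin{enumerate}
\item[(a)] If $Y$ is of type I, one can compute a proper closed subset $Y_0\subset Y$ with $Y(k)=Y_0(k)$.
\item[(b)] Suppose $Y$ is of type II and $Y_{\overline\Q}$ contains no rational curve. Then one can compute a proper closed subset $Y_0\subset Y$, an abelian variety $B$ over $k$, a closed subvariety $W\subseteq B$ and a finite $k$-morphism $\psi:W\to Y$ such that
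$$Y(k)=Y_0(k)\cup\psi(W(k)).$$
\end{enumerate}
\end{lemma}
\noindent{\em Proof:}
Compute a resolution $\widetilde Y\to Y$, and put into $Y_0$ the locus over which it is not an isomorphism. By search, find a finite extension $L/k$, a geometrically connected finite \'etale cover $\pi:Y'\to\widetilde Y_L$, and a map over $L$ witnessing the type. Let $e=\deg\pi$.

Next find an integer $N\ge1$ such that $\pi$ extends to a finite \'etale morphism of projective schemes over ${\cal O}_L[1/N]$. A point of $\widetilde Y(L)$ extends to an ${\cal O}_L[1/N]$-point. So the points above it have residue fields of degree at most $e$ over $L$, unramified outside $N$. The discriminants of these fields are explicitly bounded, and by Hermite--Minkowski we can compute a number field $M$ containing them all. Thus
$$\widetilde Y(k)\subseteq\pi(Y'(M)).$$

(a) The witness is a dominant rational map $g:Y'\dashrightarrow Z$, with $Z$ of general type and positive dimension. Proposition \ref{BL} gives a proper closed $Z_0\subset Z_M$ containing $Z(M)$. Then $Y'(M)$ lies in the union of the indeterminacy locus of $g$ and the closure of $g^{-1}(Z_0)$. This union has dimension less than $\dim Y$. Add its image to $Y_0$.

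(b) The witness is a birational map $A\dashrightarrow Y'$ from an abelian variety. Let $\phi:A_M\dashrightarrow Y_M$ be the resulting rational map. A rational map from a smooth variety to a projective variety without rational curves is a morphism ([KM], Corollary 1.5). As $\phi$ is generically finite, it pulls an ample bundle back to a nef and big one. On an abelian variety such a bundle is ample, so $\phi$ is finite.

Add to $Y_0$ the image of the complement of a dense open subset of $Y'$ that is identified with an open subset of $A$. Then $(Y\setminus Y_0)(k)\subseteq\phi(A(M))$. Put
$$B=\Res_{M/k}A_M,\qquad W=\bigl(Y\times_{\Res_{M/k}Y_M}B\bigr)_{\rm red}.$$
The canonical map $Y\to\Res_{M/k}Y_M$ is a closed immersion, so $W$ is closed in $B$. Over $\overline\Q$, the map $\Res_{M/k}\phi$ is a product of conjugates of $\phi$, so the projection $\psi:W\to Y$ is finite. Finally,
$$W(k)=\{a\in A(M)\mid\phi(a)\in Y(k)\},$$
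which gives the required equality.\qed

\subsection*{{\em Step 4:} Subvarieties of abelian varieties}

Hypothesis (S) enters only through its classical consequence that descent terminates (cf.\ [HS], F.4). For an abelian variety $B$ over $k$, one can therefore compute the torsion subgroup of $B(k)$ and a basis modulo torsion.

\begin{lemma}\label{ML}
For a closed subvariety $W$ of an abelian variety $B$ over $k$, one can compute abelian subvarieties $B_j\subseteq B$ and points $w_j\in B(k)$ such that $w_j+B_j\subseteq W$ and
$$W(k)=\bigcup_j\,(w_j+B_j(k)).$$
\end{lemma}
\noindent{\em Proof:}
We use recursion on $\dim W$, and assume $W$ geometrically integral. Compute the identity component $B_0$ of the stabilizer of $W$, and the quotient $q:B\to C=B/B_0$.

If $\dim B_0<\dim W$, then $q(W)$ has positive dimension, and it is of general type by Ueno's theorem ([U], Theorem 10.9). So $W$ is of type I, and Lemma \ref{step}(a) lowers the dimension.

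Otherwise $W=q^{-1}(c)$ for some $c\in C(k)$. We must decide whether $c$ lies in $H=q(B(k))$, and we run two searches side by side. The first looks for $w\in B(k)$ with $q(w)=c$. The second looks for $n\ge1$ with $c\notin H+nC(k)$. For a given $n$ this last condition is decidable: we know representatives for $H/nH$, and a point lies in $nC(k)$ exactly when a certain finite scheme has a $k$-point.

The group $C(k)/H$ is finitely generated, so no nonzero element of it is divisible by every $n$. Hence one of the searches stops. If the first stops, then $W(k)=w+B_0(k)$. If the second stops, then $W(k)=\emptyset$.\qed
\medskip

\noindent{\em Proof of Theorem \ref{main}:}
By Proposition \ref{adm}, $X$ is admissible, and so are its closed subvarieties. We use recursion on dimension. Dimension $0$ is trivial, so let $Y\subseteq X$ be geometrically integral of positive dimension.

Search simultaneously for a witness of type I and for one of type II. One is eventually found, and we apply the corresponding part of Lemma \ref{step}. The subset $Y_0$ is handled by the recursion. In case (b), apply Lemma \ref{ML} to $W$ and add to the output the finite morphisms
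$$B_j\to X,\qquad b\mapsto\psi(w_j+b),$$
together with generators of the groups $B_j(k)$.\qed

\section{Consequences for diophantine sets}

\noindent{\em Proof of Corollary \ref{decide}:}
As the $\phi_i$ are finite, $X(k)$ is finite exactly when every $A_i(k)$ has rank $0$.

A constructible set is a finite union of sets $T\setminus T'$ with $T'\subseteq T$ closed in $X$. Apply Theorem \ref{main} to $T$. Then $T\setminus T'$ has no $k$-point if and only if $A_i(k)\subseteq\phi_i^{-1}(T')$ for all $i$.

Lemma \ref{ML} writes $\phi_i^{-1}(T')(k)$ as a finite union of cosets of explicitly generated subgroups of $A_i(k)$. By search we can express these in terms of the torsion points and the basis of $A_i(k)$. The assertion that the cosets cover $A_i(k)$ is then a sentence of Presburger arithmetic, so it can be decided.\qed
\medskip

\noindent{\em Proof of Corollary \ref{notZ}:}
Apply Theorem \ref{main} to the closure of $U$. Replace each $A_i$ by the identity component of the Zariski closure of $A_i(\Q)$, and $\phi_i$ by finitely many of its translates. We may then assume that $\Gamma=A_i(\Q)$ is Zariski dense in $A_i$.

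Consider $g=f\circ\phi_i$ on the open set $\Omega=\phi_i^{-1}(U)$. The indices $i$ for which $\Omega$ is empty or $g$ is constant contribute finitely many values in all. We show that the other indices contribute no isolated value.

Let $\gamma\in\Gamma\cap\Omega$, and let $D\subseteq\Omega(\C)$ be an analytic neighbourhood of $\gamma$. The closure of $\Gamma$ in $A_i(\C)$ is compact, so finitely many $\Gamma$-translates of $\Gamma\cap D$ cover $\Gamma$. Hence $\Gamma\cap D$ is Zariski dense in $A_i$, and it contains a point $\gamma'$ with $g(\gamma')\ne g(\gamma)$. Since $D$ is arbitrarily small, $g(\gamma)$ is not isolated.\qed

\begin{corollary}\label{surfaces}
Assume {\rm (V)} and {\rm (S)}.
\begin{enumerate}
\item[(a)] The existence of a rational point is decidable for smooth projective geometrically integral surfaces over number fields which are of type I. In particular it is decidable for those of general type.
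\item[(b)] Every subset of $\Q^n$ defined by an existential formula with at most two quantifiers is decidable. So some diophantine subset of $\Q$ needs at least three quantifiers.
\end{enumerate}
\end{corollary}

Part (b) raises the lower bound for the existential rank of $\Q$ recorded in [FH] from $2$ to $3$. It needs only the case of curves, for which effective Mordell and (S) already suffice.
\medskip

\noindent{\em Proof:}
First consider a constructible set of dimension at most $1$. After inspecting finitely many points, we are reduced to a dense open subset of a smooth projective geometrically integral curve. In positive genus, Corollary \ref{decide} applies. In genus $0$, the open subset has a rational point exactly when the associated conic has one, and the Hasse--Minkowski theorem decides this.

(a) Lemma \ref{step}(a) reduces the question to dimension at most $1$.

(b) Substituting rational numbers for the free variables gives a constructible subset of the plane. Either it contains a dense open set, and then it has a rational point, or it has dimension at most $1$. For the last claim, note that every listable set of integers is diophantine in $\Q$, by [BB] and the theorem of Davis, Putnam, Robinson and Matiyasevich. Some of these sets are undecidable.\qed

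\section{Why one infinite fibre is too many}

Let $E$ be the elliptic curve $y^2=x^3+6$, for which $E(\Q)=\{0\}$.

\begin{proposition}\label{embed}
Given a closed subvariety $V\subseteq\PP^N$ over $\Q$, with $N\ge1$, put $g=2N+2$ and $A=E^g$. One can compute a smooth geometrically integral closed subvariety $X\subseteq A\times\PP^N$ such that
\begin{enumerate}
\item[(a)] the projection $\alpha:X\to A$ is the Albanese map, and it is finite over $A\setminus\{0\}$,
\item[(b)] $\alpha^{-1}(0)=\{0\}\times V$ as sets,
\item[(c)] $K_X$ is ample.
\end{enumerate}
In particular, $X(\Q)=\{0\}\times V(\Q)$.
\end{proposition}
\noindent{\em Proof:}
Choose $d\ge g$ such that $V$ is cut out by forms of degree $d$. Then $N+1$ general forms $f_0,\ldots,f_N$ of degree $d$ vanishing on $V$ have no other common zero.

Let ${\cal L}$ be a very ample line bundle on $A$. Choose a basis $s_0,\ldots,s_m$ of its sections such that $s_0(0)\neq0$ and $s_1,\ldots,s_m$ vanish at $0$. Then $0$ is the only common zero of $s_1,\ldots,s_m$, and their differentials span the cotangent space there. For forms $h_{ij}$ of degree $d$, let $X$ be the zero scheme of
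$$F_j=s_0f_j+\sum_{i=1}^m s_ih_{ij}\qquad(0\le j\le N).$$
Property (b) is clear. We verify the other properties for a general choice of $h=(h_{ij})$.
\medskip

{\em Smoothness.} At a point $(a,y)$ with $a\ne0$, the values $F_j(a,y)$ depend on $h$ through a surjective affine map. So the incidence variety over $(A\setminus\{0\})\times\PP^N$ is smooth. By generic smoothness, $X$ is smooth of codimension $N+1$ away from the fibre over $0$.

At a point $(0,y)$ with $y\in V$, the derivatives of the $F_j$ along $A$ form an $(N+1)\times g$ matrix. This matrix depends on $h$ through a surjective linear map. The matrices of rank at most $N$ have codimension $g-N>\dim V$. So for general $h$ the rank is $N+1$ at every $y\in V$. Thus $X$ is smooth of dimension $g-1\geq3$.
\medskip

{\em Finiteness.} We first bound the set of $(N+1)$-tuples of forms of degree $d$ with infinitely many common zeros. In such a tuple, one of the first $N$ forms vanishes on a positive-dimensional component of the zero set of its predecessors. There are finitely many such components, and vanishing on one of them imposes at least $d+1$ linear conditions. So these tuples form a set of codimension at least $d+1$.

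For fixed $a\neq0$, the tuple $(F_j(a,\cdot))_j$ depends on $h$ through a surjective affine map. Since $d+1>\dim A$, a general $h$ gives finite fibres over all $a\ne0$.
\medskip

{\em The Albanese map and the canonical bundle.} The variety $X$ is the smooth zero locus, of the expected dimension, of a section of a direct sum of ample line bundles. By the Lefschetz theorem for such loci ([L], Theorem 7.1.1), $X(\C)$ is connected and $\alpha$ induces an isomorphism on $H_1(\,\cdot\,,\Z)$. So $\alpha$ is the Albanese map. By adjunction, $K_X$ is the restriction of the ample bundle
$${\cal L}^{N+1}\boxtimes{\cal O}\bigl((N+1)(d-1)\bigr).$$

Finally, the suitable $h$ contain a dense open subset of an affine space over $\Q$. For a given rational $h$, one can test whether $X$ is smooth of dimension $g-1$ and finite over $A\setminus\{0\}$. So a suitable $h$ is found by search.\qed
\medskip

\noindent{\em Proof of Theorem \ref{sharp}:}
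By Proposition \ref{embed}, an algorithm for this class would decide the existence of rational points on every projective variety over $\Q$. By [P], it would then do so for every variety over $\Q$. This contradicts [O1].\qed
\medskip

The infinite fibre in Proposition \ref{embed} may have large dimension. Neither of our theorems covers the first case in between.

\begin{question}
Is the existence of a rational point decidable for smooth projective varieties over $\Q$ whose Albanese map has all fibres of dimension at most $1$? Is it decidable for conic bundles over abelian varieties?
\end{question}

\begin{thebibliography}{KPV}
\bibitem[BB]{BB} M. Bhargava, A. Burungale, {\em A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.
\bibitem[Ca]{Ca} F. Campana, {\em Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.
\bibitem[CCE]{CCE} F. Campana, B. Claudon, P. Eyssidieux, {\em Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire}, Compos. Math. 151 (2015), 351--376.
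\bibitem[CSS]{CSS} J.-L. Colliot-Th\'el\`ene, A. Skorobogatov, P. Swinnerton-Dyer, {\em Double fibres and double covers: paucity of rational points}, Acta Arith. 79 (1997), 113--135.
\bibitem[F]{F} G. Faltings, {\em The general case of S. Lang's conjecture}, in: Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.
\bibitem[FH]{FH} A. Fehm, G. Hu, {\em The field of rational numbers has finite existential rank}, arXiv:2612.13457.
\bibitem[HS]{HS} M. Hindry, J. Silverman, {\em Diophantine Geometry}, Springer, 2000.
\bibitem[HT]{HT} J. Harris, Yu. Tschinkel, {\em Rational points on quartics}, Duke Math. J. 104 (2000), 477--500.
\bibitem[K]{K} J. Koenigsmann, {\em Defining $\Z$ in $\Q$}, Ann. of Math. 183 (2016), 73--93.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.
\bibitem[KPV]{KPV} A. Kozachinskiy, H. Pasten, X. Vidaux, {\em Why should $\Z$ be Diophantine in $\Q$?}, arXiv:2611.17124.
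\bibitem[L]{L} R. Lazarsfeld, {\em Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem[O1]{O1} OpenAI, {\em Hilbert's tenth problem over the rational numbers}, preprint, 2026.
\bibitem[O2]{O2} OpenAI, {\em Finiteness of Tate--Shafarevich groups of abelian varieties over number fields}, preprint, 2026.
\bibitem[P]{P} B. Poonen, {\em Existence of rational points on smooth projective varieties}, J. Eur. Math. Soc. 11 (2009), 529--543.
\bibitem[PN]{PN} M. Prunescu, R. Negulescu, {\em Ten existential witnesses for the integers in the rationals}, arXiv:2612.50279.
\bibitem[U]{U} K. Ueno, {\em Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.
\bibitem[Vi]{Vi} E. Viehweg, {\em Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.
\bibitem[ZQ]{ZQ} $\Z\Q$ Diophantine Project contributors, {\em $\Z$ is Diophantine in $\Q$}, manuscript, 2026.
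\end{thebibliography}
\end{document}
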